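\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{A computer-free proof of the rigidity theorem for edge-connectivity under non-negative Bakry--\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Liu, and Yang recently determined the connected locally finite graphs of non-negative Bakry--\'Emery curvature whose edge-connectivity is smaller than their minimum degree. Their proof relies on several computer enumerations. We give a self-contained proof that uses a few explicit test functions and can be checked by hand. It does not assume the earlier edge-connectivity bound of Chen, Koolen, and Liu, and so it reproves that bound as well.
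\end{abstract}

\section{Introduction}

Bakry--\'Emery curvature \cite{BE,LY10} is a local invariant of a graph, but a lower bound on it limits how easily the graph can be disconnected. Horn, Purcilly, and Stevens \cite{HPS24} showed this for vertex cuts. For edge cuts, Chen, Koolen, and Liu \cite{CKL} proved that the edge-connectivity \(\kappa(G)\) and the minimum degree \(\delta(G)\) of a connected non-negatively curved graph satisfy \(\kappa(G)\geq\delta(G)-1\). They conjectured that \(\kappa(G)=\delta(G)\) when \(G\) is finite. Chen, Liu, and Yang settled the conjecture with the following classification.

\begin{theorem}[\cite{CLY}]\label{thm:main}
A connected locally finite simple graph \(G\) with non-negative Bakry--\'Emery curvature satisfies \(\kappa(G)<\delta(G)\) if and only if it is isomorphic to
\[
P_{\Z}\mathbin{\square}K_n\quad(n\geq1),\qquad P_{\Z}^{\,2},\qquad\text{or}\qquad P_{\Z}[K_2].
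\]
For all other such graphs, including all finite ones, \(\kappa(G)=\delta(G)\).
\end{theorem}

In this statement \(P_{\Z}\) is the path on the integers, and \(P_{\Z}^{\,2}\) has the edges \(ij\) with \(1\leq|i-j|\leq2\). The Cartesian product \(P_{\Z}\square K_n\) is a two-way infinite chain of copies of \(K_n\), with consecutive copies joined by a perfect matching. The lexicographic product \(P_{\Z}[K_2]\) is a chain of copies of \(K_2\), with consecutive copies joined completely.

The proof in \cite{CLY} starts from the bound of \cite{CKL} and distinguishes cases by the maximum degree \(t\) of the graph formed by a minimum cut. Each of the cases \(t=3,2,1\) needs a computer. The first uses \(31\,344\) determinants, the second an enumeration supplied in supplementary files, and the third a Mathematica computation and a two-stage search through \(2916\) states.

The proof given here needs none of these computations. Two devices replace them. The first is to use test functions that take different values on the ends of cut edges and on the vertices behind them (Lemmas~\ref{lem:graded}, \ref{lem:large}, and~\ref{lem:rows}). The values are chosen so that most unknown degrees enter with a favourable sign. The second is an inequality for vertex separators (Lemma~\ref{lem:sep}), in which the remaining unknown degrees are controlled by an extremal choice of the root. In the hardest case, \(t=1\), we show that the vertices just behind a hypothetical bad cut form a small separator, and this inequality excludes it for all values of \(\kappa(G)\) at once.

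Several ingredients are due to earlier authors. From \cite{CLY} we take the division according to \(t\), the test at an isolated cut edge (Lemma~\ref{lem:isolated}), the choice of side when \(t=1\), and the final layer-by-layer reconstruction. Inequality \eqref{eq:double} is the computation behind \cite[Lemma 3.6]{CLY}, stopped before its last estimate. Lemma~\ref{lem:two} is a form of \cite[Lemma 3.1]{CKL}, which builds on \cite{HPS24}. A test function vanishing on a two-vertex separator already occurs in \cite[Section 4]{CKL}. Everything we use is proved below.

\textbf{Related work on Ollivier Ricci curvature.}
The same questions have been studied for the Lin--Lu--Yau version \cite{LLY} of Ollivier's curvature \cite{O09}. Chen, Liu, and You \cite{CLYou} obtained \(\kappa(G)=\delta(G)\) under positive curvature. Liu and Xia \cite{LiuXia} listed the exceptions under non-negative curvature, and their list helped to motivate Theorem~\ref{thm:main}. See \cite{ZZ26} for further results.

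\section{Preliminaries}

Let \(G=(V,E)\) be connected, locally finite, and simple. We write \(N(x)\) for the neighborhood of \(x\), \(N_2(x)\) for the set of vertices at distance two from \(x\), and \(d(x)\) for the degree. Put \(d_S(x):=|N(x)\cap S|\), and let \(e(S,T)\) count the edges between disjoint sets \(S\) and \(T\). As in \cite{CLY}, \(P_j\) and \(C_j\) are the path and the cycle with \(j\) edges.

For \(f,g:V\to\R\), let \(\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))\) and
\[
\Gamma(f,g)(x):=\frac12\sum_{y\sim x}(f(y)-f(x))(g(y)-g(x)),\qquad
\Gamma_2(f):=\frac12\Delta\Gamma(f,f)-\Gamma(f,\Delta f).
\]
Non-negative Bakry--\'Emery curvature means that \(\Gamma_2(f)(x)\geq0\) for all \(f\) and \(x\).

Fix a \emph{root} \(x\). An edge is \emph{inner} if both of its ends lie in \(N(x)\), and \emph{outer} if it joins \(N(x)\) to \(N_2(x)\). All our test functions vanish at the root. The following formula is standard; see \cite[Proposition 1]{HPS24}.

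\begin{proposition}\label{prop:formula}
If \(f(x)=0\), then \(Q_x(f):=4\Gamma_2(f)(x)\) equals
\begin{equation}\label{eq:Q}
\begin{split}
&2\Bigl(\sum_{y\sim x}f(y)\Bigr)^2-(d(x)-3)\sum_{y\sim x}f(y)^2\\
&\quad+\sum_{yy'\text{ inner}}4\bigl(f(y)-f(y')\bigr)^2
+\sum_{yz\text{ outer}}\Bigl(\bigl(f(z)-2f(y)\bigr)^2-f(y)^2\Bigr),
\end{split}
\end{equation}
where \(y\in N(x)\) and \(z\in N_2(x)\) in the last sum.
\end{proposition}

\begin{proof}
Expanding the definition gives
\[
Q_x(f)=2\Bigl(\sum_{y\sim x}f(y)\Bigr)^2-d(x)\sum_{y\sim x}f(y)^2
+\sum_{y\sim x}\sum_{z\sim y}\Bigl(\bigl(f(z)-2f(y)\bigr)^2-f(y)^2\Bigr).
\]
The term \(z=x\) is \(3f(y)^2\), and the two terms of an inner edge \(yy'\) add up to \(4(f(y)-f(y'))^2\).
\end{proof}

We call the summand of an edge in \eqref{eq:Q} its \emph{cost}. Two observations will be used often. First, suppose that the neighbors in \(N(x)\) of a vertex \(z\in N_2(x)\) consist of \(i\) vertices with value \(\alpha\) and \(j\) vertices with value \(\alpha'\). The \emph{optimal} value \(f(z)=2(i\alpha+j\alpha')/(i+j)\) gives
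\begin{equation}\label{eq:opt}
\sum_{y\in N(x)\cap N(z)}\bigl(f(z)-2f(y)\bigr)^2=\frac{4ij}{i+j}(\alpha-\alpha')^2,
\end{equation}
which is nondecreasing in \(i\) and in \(j\). Second, for \(Y\subseteq N(x)\),
\begin{equation}\label{eq:outer}
e(Y,N_2(x))\geq\sum_{y\in Y}d(y)-|Y|^2-e(Y,N(x)\setminus Y).
\end{equation}

In the next three lemmas, \(G\) has non-negative curvature and \(n\) is an integer such that \emph{every degree is at least \(n+1\)}.

\begin{lemma}\label{lem:two}
Partition \(N(x)\) into \(X\) and \(Y\). Put \(q:=|X|\), \(t:=|Y|\), \(d:=q+t\), \(a:=e(X,Y)\), and
\[
w:=4a+\sum_{z\in N_2(x)}\frac{4d_X(z)d_Y(z)}{d_X(z)+d_Y(z)}.
\]
Then, for all real \(\alpha\) and \(\beta\),
\begin{equation}\label{eq:two}
2(t\alpha-q\beta)^2+w(\alpha+\beta)^2+a(\alpha^2+\beta^2)\geq t(q+n-2)\alpha^2+q(t+n-2)\beta^2.
\end{equation}
In particular, the choice \((\alpha,\beta)=(q,t)\) gives
\begin{equation}\label{eq:balanced}
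wd^2+a(q^2+t^2)\geq qt\bigl(q^2+t^2+(n-2)d\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let \(f\) be \(\alpha\) on \(Y\), \(-\beta\) on \(X\), and optimal on \(N_2(x)\). By \eqref{eq:outer}, there are at least \(t(n+1-t)-a\) outer edges at \(Y\) and at least \(q(n+1-q)-a\) at \(X\). Now use \eqref{eq:opt} and \(Q_x(f)\geq0\).
\end{proof}

\begin{lemma}\label{lem:graded}
In the setting of Lemma~\ref{lem:two}, suppose that no vertex of \(N_2(x)\) has neighbors in both \(X\) and \(Y\). Let \(K\subseteq X\) contain every vertex of \(X\) that has a neighbor in \(Y\). Put \(k:=|K|\) and \(p:=q-k\). Then, for every real \(\alpha\),
\begin{equation}\label{eq:graded}
\begin{split}
&2(t\alpha-2k-3p)^2+4a(\alpha+2)^2-\bigl(t(q+n-2)-a\bigr)\alpha^2\\
&\qquad-(d-3)(4k+9p)+4kp-(n+1-q)(3k+8p)+3a\geq0.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let \(f\) be \(\alpha\) on \(Y\), \(-2\) on \(K\), and \(-3\) on \(X\setminus K\). On \(N_2(x)\), let \(f\) be \(2\alpha\) at the neighbors of \(Y\) and \(-5\) elsewhere. The inner edges cost at most \(4a(\alpha+2)^2+4kp\) in total. An outer edge at \(Y\), \(K\), or \(X\setminus K\) costs \(-\alpha^2\), \(-3\), or \(-8\), respectively. The numbers of these edges are at least \(t(n+1-t)-a\), \(k(n+1-q)-a\), and \(p(n+1-q)\). So the left side of \eqref{eq:graded} is at least \(Q_x(f)\).
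\end{proof}

\begin{lemma}\label{lem:sep}
Let \(U,S,W\) partition \(V\), where \(S\) is finite and \(e(U,W)=0\). Choose \(x\in S\) with \(p:=d_W(x)\) as large as possible. Put \(Y:=N(x)\cap U\) and \(t:=|Y|\). If \(p,t\geq1\), then \(pA\leq t^2D\), where \(D:=4|S|-t-n-2\) and
\[
A:=t\bigl(d(x)-t-3\bigr)+\sum_{y\in Y}d(y)-4e(Y,S\setminus\{x\})-e(Y,S\cap N(x))
-\sum_{z\in U\setminus Y}\frac{4t\,d_S(z)}{t+d_S(z)}.
\]
\end{lemma}

\begin{proof}
Put \(P:=N(x)\cap W\) and \(k:=d_S(x)\), so that \(d(x)=t+k+p\). Let \(f\) be \(0\) on \(S\), \(p\) on \(Y\), optimal on \(U\cap N_2(x)\), \(-t\) on \(P\), and \(-2t\) on \(W\setminus P\). The first term of \eqref{eq:Q} vanishes. By \eqref{eq:opt} and \eqref{eq:outer}, the terms involving a vertex of \(U\) add up to at most \(-Ap^2\). Those involving a vertex of \(W\) add up to at most
\[
t^2\bigl(-(d(x)-3)p-e(P,N_2(x))+4e(S\setminus\{x\},W)\bigr).
\]
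Here \(e(P,N_2(x))\geq p(n+1-p-k)\) by \eqref{eq:outer}, and \(e(S\setminus\{x\},W)\leq(|S|-1)p\) by the choice of \(x\). Hence \(0\leq Q_x(f)\leq-Ap^2+t^2pD\).
\end{proof}

\section{Proof of the main result}

Since \(\kappa(G)\leq\delta(G)\) always holds, we suppose that \(G\) has non-negative curvature and that \(n:=\kappa(G)<\delta(G)\). Then every degree is at least \(n+1\), so the lemmas above apply.

Consider a minimum cut, that is, a partition of \(V\) into nonempty sets \(L,R\) with \(e(L,R)=n\). Let \(H\) be the graph formed by the \(n\) cut edges, with vertex classes \(B\subseteq L\) and \(C\subseteq R\). Write \(h(v)\) for the degree of \(v\) in \(H\), and \(t\) for the maximum degree of \(H\). Most of the proof goes into the following statement.

\begin{proposition}\label{prop:local}
For every minimum cut, \(B\) and \(C\) are cliques of \(G\), and one of the following holds.
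\begin{enumerate}[(I)]
\item \(H\) is a matching, and its vertices have degree \(n+1\) in \(G\).
\item \(H\cong P_3\), and its two middle vertices have degree \(4\) in \(G\).
\item \(H\cong C_4\), and its vertices have degree \(5\) in \(G\).
\end{enumerate}
\end{proposition}

We first examine isolated cut edges.

\begin{lemma}\label{lem:isolated}
Suppose that an edge \(uv\), with \(u\in B\), is a component of \(H\). Then \(u\) is adjacent to all other vertices of \(B\), \(v\) is adjacent to all other vertices of \(C\), and
\begin{equation}\label{eq:isolated}
d(u)+d(v)-2(n+1)+\sum_{z\in C\setminus\{v\}}\Bigl(2h(z)-\frac{4h(z)}{h(z)+1}\Bigr)<2.
\end{equation}
In particular, each of \(B\) and \(C\) has at most one vertex with \(h\geq2\).
\end{lemma}

\begin{proof}
The set \(P:=N(u)\setminus(B\cup\{v\})\) is nonempty, because \(|B|\leq n<d(u)\). Each \(z\in N(v)\setminus\{u\}\) lies in \(R\cap N_2(u)\). Its neighbors in \(N(u)\) are \(v\) and some \(j_z\) vertices of \(B\). Put \(j_z:=0\) for all other \(z\).

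Take the root \(u\). Let \(f\) be \(1\) at \(v\), \(-\beta\) on \(P\), optimal on \(N(v)\setminus\{u\}\), and \(0\) elsewhere. Then
\[
Q_u(f)=6-d(u)-d(v)+\sum_{z\in C\setminus\{v\}}\frac{4j_z}{j_z+1}-4|P|\beta+O(\beta^2).
\]
This is nonnegative for small \(\beta>0\), so it is strictly positive at \(\beta=0\). As \(\sum_{z\in C\setminus\{v\}}h(z)=n-1\), we obtain
\[
d(u)+d(v)-2(n+1)+\sum_{z\in C\setminus\{v\}}\Bigl(2h(z)-\frac{4j_z}{j_z+1}\Bigr)<2.
\]
The summand of \(z\) is at least \(2(h(z)-j_z)\geq0\). Hence \(j_z=h(z)\) for all \(z\in C\setminus\{v\}\), which gives the adjacencies and \eqref{eq:isolated}. A vertex with \(h\geq2\) contributes at least \(4/3\) to \eqref{eq:isolated}, so the last assertion follows by symmetry.
\end{proof}

Now let \(x\) be any vertex with \(h(x)=t\). By symmetry, we describe the case \(x\in B\). We use the notation of Lemma~\ref{lem:two} with \(X:=N(x)\cap L\) and \(Y:=N(x)\cap R\). Since \(d>n\), the set \(X\) is nonempty. Moving \(x\) to \(R\) gives a cut of size \(n-t+q\), so \(q\geq t\). Let \(b\) be the number of edges between \(Y\) and \(L\cap N_2(x)\). Sorting the cut edges by their ends in \(R\), and using \(d_X\leq q\) and \(d_Y\leq t\), we find
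\begin{equation}\label{eq:w}
a+b+\sum_{z\in C\setminus Y}h(z)=n-t,\qquad
w\leq4a+\frac{4qb}{q+1}+\sum_{z\in C\setminus Y}\frac{4t\,h(z)}{t+h(z)}.
\end{equation}
Since \(t\leq q\), it follows that
\begin{equation}\label{eq:wcrude}
w\leq4a+\frac{4q}{q+1}(n-t-a).
\end{equation}

\subsection{Exclusion of \texorpdfstring{\(t\geq3\)}{t>=3}}

Suppose that \(t\geq3\). Put \(m:=d-n-1\geq0\), so that \(a\leq n-t=q-1-m\). Add \(mqtd\) to both sides of \eqref{eq:balanced} and use \eqref{eq:wcrude}. This gives
\begin{equation}\label{eq:items}
aM_1+(q-1-a)M_2\geq qM,
\end{equation}
where
\[
M_1:=4d^2+q^2+t^2,\qquad M_2:=\max\Bigl\{\frac{4qd^2}{q+1},\,qtd\Bigr\},\qquad M:=t\bigl(q^2+t^2+d(d-3)\bigr).
\]
If \(t\geq4\), then \(M-M_1\geq3(q^2+t^2-4d)\geq0\) and \(qtd\leq M\). Thus \(M_1,M_2\leq M\), contrary to \eqref{eq:items}.

So \(t=3\) and \(d=q+3\). Now \(M_2=4qd^2/(q+1)\), and
\[
M_1-M_2>q^2+4q+29>-q^3+10q^2-6q-45=(q-1)M_1-qM.
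\]
The middle inequality says that \(q^2(9-q)<10q+74\). It holds for \(q=3\), and it holds for \(q\geq4\) because \(q^2(9-q)\leq108\). Therefore \eqref{eq:items} forces \(a=q-1\). This means that \(n=q+2\) and that every cut edge not containing \(x\) joins \(X\) to \(Y\). In particular, \(|C|=3\).

If some vertex of \(C\) has \(h=3\), the same argument at that vertex gives \(|B|=3\). Otherwise \(|B\setminus\{x\}|\leq a\leq3\). In both cases, Lemma~\ref{lem:graded} applies to a set \(K\supseteq B\setminus\{x\}\) of size \(k=\min\{3,q-1\}\). With \(\alpha=q-1\), the left side of \eqref{eq:graded} equals \(-13\) if \(q=3\), and it equals \(-q^3+4q^2-q+1<0\) if \(q\geq4\). This contradiction shows that \(t\leq2\).

\subsection{The case \texorpdfstring{\(t=2\)}{t=2}}

Here the components of \(H\) are paths and even cycles.

\begin{lemma}\label{lem:small}
If \(n\leq3\), then the cut is of type \textup{(II)}.
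\end{lemma}

\begin{proof}
Suppose that \(a=0\). If \(n=2\), then \(w=0\), contrary to \eqref{eq:balanced}. If \(n=3\), then \eqref{eq:balanced} and \eqref{eq:wcrude} give \(2(q+2)^2\geq(q+1)(q^2+q+6)\). This says \(q^3\leq q+2\), which is false for \(q\geq2\).

Hence \(a=1\) and \(n=3\). So \(H\cong P_3\) and \(B\) is a clique. For \(k=1\) and \(\alpha=(3q-1)/2\), inequality \eqref{eq:graded} reads \(91+35q^2-18q^3\geq0\). Thus \(q=2\) and \(d(x)=4\). The same argument applies to the other middle vertex of \(H\).
\end{proof}

\begin{lemma}\label{lem:leaf}
Suppose that \(n\geq4\) and that \(x\) is adjacent in \(H\) to a leaf of \(H\). Then \(a+b=1\), all vertices of \(C\setminus Y\) are leaves of \(H\), and \(q+b\leq5\).
\end{lemma}

\begin{proof}
We have \(a+b\leq1\) and \(q\geq n-1\geq3\). Put \(\pi:=1\) if \(C\setminus Y\) contains a vertex with \(h=2\), and \(\pi:=0\) otherwise. By \eqref{eq:w},
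\[
w\leq4a+\frac{4qb}{q+1}+\frac83(n-2-a-b)-\frac43\pi.
\]
Substitute this into \eqref{eq:two} with \((\alpha,\beta)=(2q+3,4)\). The coefficient of \(n\) on the left, \(\frac83(2q+7)^2\), exceeds the coefficient on the right, \(2(2q+3)^2+16q\). So we may replace \(n\) by \(q+1\). After rearranging,
\begin{equation}\label{eq:leaf}
\Bigl(\frac43(\pi+1-a-b)+\frac{4b}{q+1}\Bigr)(2q+7)^2+(1-a)\bigl((2q+3)^2+16\bigr)\leq g(q),
\end{equation}
where \(g(q):=(149+232q+52q^2-16q^3)/3\).

We have \(g(3)=881/3\), \(g(4)=295\), \(g(5)=203\), and \(g(q)<0\) for \(q\geq6\). Hence \(q\leq5\), and the left side of \eqref{eq:leaf} is at most \(295\). If \(a+b=0\), it is at least \(\frac43\cdot13^2+97>295\). So \(a+b=1\). If \(\pi=1\), then \(n\geq5\) and \(q\geq4\), and it is at least \(\frac43\cdot15^2=300\). So \(\pi=0\). Finally, if \(b=1\) and \(q=5\), it is at least \(\frac23\cdot17^2+185>g(5)\).
\end{proof}

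\begin{lemma}\label{lem:large}
If \(n\geq4\), then the cut is of type \textup{(III)}.
\end{lemma}

\begin{proof}
Suppose first that some vertex with \(h=2\), say in \(B\), is adjacent in \(H\) to a leaf. By Lemma~\ref{lem:leaf}, no component of \(H\) is \(P_2\), and \(C\) has exactly one vertex with \(h=2\). Thus \(H\) consists of single edges and one path \(P_3\) or \(P_4\). If there is no such vertex, then \(H\) consists of single edges and cycles. By Lemma~\ref{lem:isolated}, a single edge cannot occur together with \(P_4\) or with a cycle. This leaves two cases.

\smallskip
\emph{Case 1: \(H\) is a union of cycles, or \(H\cong P_4\) with both leaves in \(C\).}
All \(n/2\) vertices of \(B\) have \(h=2\), so each has at least \(n/2\) neighbors in \(L\setminus B\). Apply Lemma~\ref{lem:sep} with \((U,S,W)=(R,B,L\setminus B)\), and let \(x\) be the vertex chosen there. Then \(p\geq n/2\) and \(D=n-4\).

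If \(H\cong P_4\), then \(A\geq10-5-\frac83>0=D\), a contradiction. For a union of cycles,
\[
A\geq2(n-4)+2(n+1)-8-2-2(n-4)=2(n-4).
\]
Hence \(n(n-4)\leq pA\leq4(n-4)\), so \(n=4\), \(H\cong C_4\), and \(A=0\). Equality in the estimate of \(A\) requires that \(d(x)=5\) and that \(x\) is adjacent to the other vertex \(x'\) of \(B\). Then \(p=2\), and the maximality of \(p\) gives \(d(x')=5\). By symmetry, the cut is of type (III).

\smallskip
\emph{Case 2: \(H\) consists of a path \(x'yxy'\) and \(n-3\geq1\) single edges, with \(x,x'\in B\).}
By Lemma~\ref{lem:isolated}, \(x\) is adjacent to the \(n-3\) ends of single edges in \(B\). So, by Lemma~\ref{lem:leaf}, the number \(\ell\) of neighbors of \(x\) in \(L\setminus B\) satisfies
\[
0\leq\ell=q-a-(n-3)\leq7-n.
\]

Let \(uv\) be a single edge with \(u\in B\), and take the root \(u\). Lemma~\ref{lem:isolated} gives \(d(u)=d(v)=n+1\). Thus \(N(u)\) consists of \(v\), \(x\), the \(n-3\) vertices of \(B_1:=B\setminus\{u,x\}\), and a set \(P\) of two vertices of \(L\setminus B\). Also, \(v\) is adjacent to the other \(n-2\) vertices of \(C\) and to two vertices of \(R\setminus C\). Define \(f\) by
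\[
\begin{array}{c|cccc|ccccc}
 &u,x&B_1&P&\text{rest of }L&v&y&y'&\text{rest of }C&R\setminus C\\ \hline
f&0&-1&-2&-3&13&8&13&12&26
\end{array}
\]
The first two terms of \eqref{eq:Q} add up to \(2(12-n)^2-(n-2)(n+174)\). The outer edges ending in \(R\) cost \(318\) at \(y\), \(169\) at \(y'\), \(222\) at each of the \(n-4\) remaining vertices of \(C\setminus\{v\}\), and \(-169\) at each of the two neighbors of \(v\) in \(R\setminus C\).

It remains to count the edges within \(L\). The inner edges at \(B_1\) cost at most \(12(n-3)\) in total, and the outer edges at \(B_1\) cost nothing. There are at least \(4-d_P(x)\) outer edges at \(P\), each of cost \(-3\). An edge from \(x\) to \(L\setminus B\) costs \(16\) if it ends in \(P\), and \(9\) otherwise. So the edges within \(L\) cost at most \(12(n-3)-12+19\ell\). Altogether,
\[
Q_u(f)\leq n^2+14n-151+19\ell\leq n^2-5n-18<0,
\]
since \(4\leq n\leq7\). Hence Case 2 does not occur.
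\end{proof}

\subsection{The case \texorpdfstring{\(t=1\)}{t=1}}

By Lemma~\ref{lem:isolated}, \(B\) and \(C\) are cliques of order \(n\), and for each cut edge \(bc\) with \(b\in B\),
\[
\theta_b:=d(b)+d(c)-2(n+1)\in\{0,1\}.
\]
(From now on, \(b\) denotes a vertex.) So every vertex of \(B\cup C\) has one or two neighbors outside \(B\cup C\). Call it \emph{single} or \emph{double} accordingly. No cut edge joins two double vertices.

Let \(B\) contain \(\sigma\) single and \(\tau\) double vertices, so that \(n=\sigma+\tau\). We may assume that \(C\) has at least \(\tau\) double vertices. Then \emph{at least \(\tau\) single vertices \(b\in B\) have \(\theta_b=1\)}. In particular, \(\tau\leq\sigma\). Put
\[
N_b:=N(b)\cap(L\setminus B),\qquad Z:=\bigcup_{b\in B}N_b,\qquad r_z:=d_B(z)\quad(z\in Z).
\]
Then \(\sum_{z\in Z}r_z=n+\tau\leq3n/2\).

\begin{lemma}\label{lem:rows}
If \(N_b=\{v\}\), then
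\begin{equation}\label{eq:single}
5r_v+\sum_{z\in Z\setminus N_b}\frac{4r_z}{r_z+1}\geq2n+3+2\theta_b.
\end{equation}
If \(N_b=\{u,v\}\), and \(m_j\) denotes the number of \(z\in Z\setminus N_b\) with \(r_z=j\), then
\begin{align}
5(r_u+r_v)+\sum_{z\in Z\setminus N_b}\frac{8r_z}{r_z+2}&\geq4n+14,\label{eq:double}\\
15r_v+3m_1+2m_2&\geq4\sigma+29.\label{eq:tilted}
\end{align}
\end{lemma}

\begin{proof}
Take the root \(b\). Let \(f\) be \(0\) on \(B\), \(\gamma\) on \(C\), and \(2\gamma\) on \(R\setminus C\), and put \(s:=\sum_{v\in N_b}f(v)\). The outer edges ending in \(R\) cost \((n-1)\gamma^2-(d(c)-n)\gamma^2\), where \(c\) is the neighbor of \(b\) in \(C\). Hence
\[
Q_b(f)=2(\gamma+s)^2-\theta_b\gamma^2+T,
\]
where \(T\) is the sum of \(-(d(b)-3)\sum_{v\in N_b}f(v)^2\) and the costs of the edges within \(L\). Choosing \(\gamma=-(1+\theta_b)s\) gives \(T\geq2\theta_bs^2\). We make three choices of \(f\) on \(L\setminus B\).

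If \(N_b=\{v\}\), let \(f\) be \(1\) at \(v\), \(2/(r_z+1)\) at \(z\in Z\setminus N_b\), and \(2\) elsewhere. There are at least \(n+1-r_v\) outer edges at \(v\), and \(r_zf(z)^2+(f(z)-2)^2=4r_z/(r_z+1)\). Therefore
\[
2\theta_b\leq T\leq-(n-2)+4(r_v-1)-(n+1-r_v)+\sum_{z\in Z\setminus N_b}\frac{4r_z}{r_z+1},
\]
which is \eqref{eq:single}.

If \(N_b=\{u,v\}\), then \(\theta_b=1\), and there are at least \(n-r_u\) and \(n-r_v\) outer edges at \(u\) and \(v\). Let \(f\) be \(1\) on \(N_b\), \(4/(r_z+2)\) at \(z\in Z\setminus N_b\), and \(2\) elsewhere. Since \(r_zf(z)^2+2(f(z)-2)^2=8r_z/(r_z+2)\), we get
\[
8\leq T\leq-2(n-1)+4(r_u+r_v-2)-(2n-r_u-r_v)+\sum_{z\in Z\setminus N_b}\frac{8r_z}{r_z+2},
\]
which is \eqref{eq:double}.

Finally, let \(f(u)=1\) and \(f(v)=2\). For \(z\in Z\setminus N_b\), let \(f(z)=2\) if \(r_z=1\), and \(f(z)=1\) otherwise. Let \(f=3\) elsewhere. No outer edge at \(u\) has positive cost. An outer edge \(vz\) costs \(-3\), plus a surcharge of \(3\) if \(f(z)=2\), or of \(8\) if \(f(z)=1\). For \(z\in Z\setminus N_b\), the surcharge and the edges from \(B\) to \(z\) together cost at most \(7\) if \(r_z=1\), and at most \(r_z+8\) otherwise. This is at most \(4r_z+3\), \(4r_z+2\), or \(4r_z\) when \(r_z=1\), \(r_z=2\), or \(r_z\geq3\), respectively. Thus
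\[
\begin{split}
18\leq T\leq{}&-5(n-1)+4(r_u-1)+16(r_v-1)+4-3(n-r_v)\\
&+4(n+\tau-r_u-r_v)+3m_1+2m_2,
\end{split}
\]
which is \eqref{eq:tilted}.
\end{proof}

\begin{lemma}\label{lem:three}
If \(\tau\geq1\), then \(r_z\geq3\) for every \(z\in Z\).
\end{lemma}

\begin{proof}
Call \(z\in Z\) \emph{small} if \(r_z\leq2\). Using \(8r/(r+2)\leq8r/3\) in \eqref{eq:double}, we find that \(r_u+r_v\geq6\) whenever \(N_b=\{u,v\}\). So no vertex of \(B\) has two small neighbors. Hence the number \(\lambda\) of edges between \(B\) and the small vertices satisfies \(\lambda\leq n\leq2\sigma\).

\smallskip
\emph{Step 1: no double vertex has a small neighbor.}
Let \(N_b=\{u,v\}\) with \(v\) small, so that \(m_1+2m_2=\lambda-r_v\).

Suppose that \(r_v=1\). Then \eqref{eq:tilted} gives \(3\lambda\geq4\sigma+17\). It follows that \(n\geq17\) and \(\lambda\geq\tau+6\), and hence \(5\leq r_u\leq n+\tau-\lambda\leq n-6\). Apply Lemma~\ref{lem:two} at \(u\) with \(Y=N(u)\cap B\). In the notation of that lemma, \(t=r_u\geq5\), \(q\geq7\), \(d\geq n+1\geq18\), and \(a\leq t\).

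To bound \(w\), estimate the summand of \(z\) by \(4d_Y(z)\) if \(z\in L\setminus B\), and by \(4d_X(z)\) otherwise. Then each edge between \(B\) and \(Z\setminus\{u\}\) is counted at most once in \(w/4\), and no other edge is counted. So \(w\leq4(n+\tau-t)\leq6n-20\). On the other hand, \(t(q-1)\geq5(d-6)\) and \(qt/d\geq5(d-5)/d>7/2\). Thus \eqref{eq:balanced} and \(q^2+t^2\geq d^2/2\) give
\[
w\geq\frac{t(q-1)}2+(n-2)\frac{qt}d\geq\frac52(n-5)+\frac72(n-2)>6n-20,
\]
a contradiction.

Consequently, every vertex with \(r_z=1\) is adjacent to a single vertex, and \(m_1\leq\sigma\). If \(r_v=2\), then \(3m_1+2m_2=2m_1+\lambda-2\leq4\sigma-2\), contrary to \eqref{eq:tilted}.

\smallskip
\emph{Step 2: no single vertex has a small neighbor.}
Let \(N_b=\{v\}\), and suppose first that \(r_v=1\). The sum in \eqref{eq:single} equals
\[
\sum_{b'\in B\setminus\{b\}}\ \sum_{z\in N_{b'}}\frac4{r_z+1},
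\]
and it must be at least \(2(n-1)+2\theta_b\). By Step 1, each inner sum is at most \(2\). So all inner sums equal \(2\), and \(\theta_b=0\). Then the neighbor \(z\in Z\) of every single vertex has \(r_z=1\), and the same argument gives \(\theta_{b'}=0\) for every single \(b'\). This contradicts \(\tau\geq1\).

Thus \(r_z\geq2\) for all \(z\in Z\). Suppose that \(r_v=2\). Let \(u,u'\in Z\) be the neighbors of some double vertex, and put \(\rho:=r_u+r_{u'}\geq6\). Using \(8r/(r+2)\leq2r\) in \eqref{eq:double} gives
\[
3\rho\geq2\sigma+14.
\]
In \eqref{eq:single}, use \(4r/(r+1)\leq(r+9)/4\) for \(u\) and \(u'\), and \(4r/(r+1)\leq4r/3\) for the other vertices. This gives
\[
13\rho\leq106-8(\sigma-\tau)-24\theta_b.
\]
Since \(\sigma+2\tau\geq\rho+2\geq8\), we have \(\sigma\geq3\), and hence \(\rho\geq7\). If \(\sigma=\tau\), then \(\theta_b=1\) and \(91\leq13\rho\leq82\). If \(\sigma>\tau\), then \(\sigma\geq4\), so \(\rho\geq8\) and \(104\leq13\rho\leq98\). Both are impossible.
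\end{proof}

\begin{lemma}\label{lem:nodouble}
There is no double vertex in \(B\).
\end{lemma}

\begin{proof}
Suppose that \(\tau\geq1\), and put \(k:=|Z|-1\geq1\). By Lemma~\ref{lem:three}, \(3\sigma\geq\sum_zr_z\geq6\), so \(\sigma\geq2\). Since \(5r-8r/(r+2)>10\) for \(r\geq3\), inequality \eqref{eq:double} gives \(10(k-1)\leq5(n+\tau)-4n-14\). Hence
\begin{equation}\label{eq:k}
20k\leq7n-8.
\end{equation}

We apply Lemma~\ref{lem:sep} with \(U=R\cup B\), \(S=Z\), and \(W=L\setminus(B\cup Z)\). Every \(z\in Z\) has \(d_W(z)\geq n+1-r_z-k\). If \(r_z\) is minimal, then \(r_z\leq3n/4\) and \(r_z+3k\leq3n/2\), so \(r_z+k\leq n\). Therefore \(p\geq1\).

Let \(x\) be the vertex chosen in Lemma~\ref{lem:sep}, and put \(r:=r_x=|Y|\). Then
\[
p\geq n+1-r-k,\qquad D=4k+2-r-n.
\]
Let \(j\leq\min\{r,\tau\}\) be the number of double vertices in \(Y\). Then \(\sum_{y\in Y}d(y)=r(n+1)+j\), \(e(Y,Z\setminus\{x\})=j\), and \(e(B\setminus Y,Z)=n+\tau-r-j\). Consequently,
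\[
A\geq r(2n-1-r)-4j-\frac{4r}{r+1}(n+\tau-r-j).
\]
It follows that
\begin{equation}\label{eq:A}
A\geq3\sigma-3-j\quad\text{if }r=3,\qquad A\geq(r-3)(2n-r)\quad\text{if }r\geq4.
\end{equation}
In both cases \(A>0\), so \(D\geq1\). Together with \eqref{eq:k}, this gives \(5r\leq2n-3\). Hence \(n\geq9\) and \(\sigma\geq5\). Now \eqref{eq:A} yields \(A\geq r^2\): for \(r=3\) because \(j\leq3\), and for \(r\geq4\) because \(r-3\geq r/4\) and \(2n-r\geq4r\). So \(pA\leq r^2D\) implies \(p\leq D\). Thus \(5k\geq2n-1\), contrary to \eqref{eq:k}.
\end{proof}

The \(n\) edges between \(B\) and \(Z\) now form a minimum cut, and each vertex of \(B\) meets exactly one of them. The previous two subsections apply to every minimum cut. They show that a minimum cut which is not a matching has a vertex with two cut edges on each side. So this cut is a matching, that is, \(r_z=1\) for all \(z\in Z\). Then \eqref{eq:single} gives \(\theta_b=0\) for every \(b\in B\). The original cut is therefore of type (I), and Proposition~\ref{prop:local} is proved.

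\subsection{Identification and verification of the exceptional graphs}

Suppose that a minimum cut is of type (I) or (III). Each vertex of \(C\) then has as many neighbors in \(R\setminus C\) as in \(L\). So moving \(C\) to \(L\) gives another minimum cut, which has the same type by Proposition~\ref{prop:local}. Repeating this in both directions gives a two-way infinite sequence of disjoint cliques. Consecutive cliques are joined by a perfect matching in type (I) and by \(K_{2,2}\) in type (III), and their vertices have no other neighbors. As \(G\) is connected, it is \(P_{\Z}\square K_n\) or \(P_{\Z}[K_2]\).

In type (II), label the cut edges \(v_{-1}v_1\), \(v_0v_1\), \(v_0v_2\), with \(v_1,v_2\in R\). The neighbors of \(v_1\) are \(v_{-1}\), \(v_0\), \(v_2\), and one vertex \(v_3\in R\setminus C\). Moving \(v_1\) to \(L\) gives the minimum cut with edges \(v_0v_2\), \(v_1v_2\), \(v_1v_3\), which is again of type (II). Repeating this in both directions gives distinct vertices \(v_i\), \(i\in\Z\), with \(N(v_i)=\{v_{i\pm1},v_{i\pm2}\}\). Hence \(G\cong P_{\Z}^{\,2}\).

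In all three cases \(\delta(G)=n+1\), so we have also recovered the bound of \cite{CKL}.

Conversely, \(P_{\Z}\square K_n\), \(P_{\Z}^{\,2}\), and \(P_{\Z}[K_2]\) are regular of degrees \(n+1\), \(4\), and \(5\), and they have cuts of sizes \(n\), \(3\), and \(4\). They are Cayley graphs of the abelian groups \(\Z\times\Z_n\), \(\Z\), and \(\Z\times\Z_2\), and such graphs are known to have non-negative curvature \cite{KKRT,LY10}. Indeed, for a generator \(s\), the operator \(\partial_sf(x):=f(x+s)-f(x)\) commutes with \(\Delta\), and so
\[
\Gamma_2(f)=\frac12\sum_s\Gamma(\partial_sf,\partial_sf)\geq0.
\]
Theorem~\ref{thm:main} follows. \qed

\end{document}
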